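# The emptiness formation probability of the Haldane–Shastry chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denote by $\tau_\rho(n)$ the probability that $n$ consecutive spins point up in the ground state of the infinite Haldane–Shastry chain in which the up spins have density $\rho$. For every $0<\rho<1$ we prove that
$$
\tau_\rho(n)\sim C_\rho\, n^{-3/8}A_\rho^{\,n}\Big(\sin\frac{\pi\rho}{2}\Big)^{2n^2},\qquad n\to\infty,
$$
and we compute $A_\rho$ and $C_\rho$. This is the $\beta=4$ counterpart of Widom's formula for Toeplitz determinants on a circular arc. Already the leading term differs from the hydrodynamic prediction of Franchini and Kulkarni.

## 1. Introduction

The Haldane–Shastry chain [Ha, Sh] is the antiferromagnetic spin-$\frac12$ chain on $M$ sites with Hamiltonian
$$
\sum_{x<y}\frac{\mathbf S_x\cdot\mathbf S_y}{\sin^2(\pi(x-y)/M)} .
$$
In its lowest state with $N\le M/2$ up spins, the set $X\subset\{1,\dots,M\}$ of their positions has the distribution
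$$
\mathbb P_{M,N}(X)=\mathrm{const}\cdot\prod_{x,y\in X,\ x<y}\Big|\sin\frac{\pi(x-y)}{M}\Big|^{\beta},\qquad |X|=N, \tag{1}
$$
with $\beta=4$. For general $\beta$ this is the lattice Coulomb gas of Gaudin [Ga]. Since $\prod_{y\ne x}|2\sin(\pi(x-y)/M)|=M$, the complement of $X$ has distribution $\mathbb P_{M,M-N}$. Hence (1) describes the chain for $N>M/2$ as well. The *emptiness formation probability* of the infinite chain is
$$
\tau_\rho(n)=\lim_{M\to\infty,\ N/M\to\rho}\mathbb P_{M,N}\big(\{1,\dots,n\}\subset X\big),\qquad 0<\rho<1. \tag{2}
$$
It is also the probability of a gap of $n$ sites in the gas of density $1-\rho$. Zero magnetic field corresponds to $\rho=1/2$. We write
$$
\sigma=\sin\frac{\pi\rho}{2},\qquad \gamma=\cos\frac{\pi\rho}{2}.
$$

For $\beta=2$, formula (1) describes the XX chain, which is a system of free fermions. The limit (2) is then a Toeplitz determinant whose symbol is the characteristic function of an arc. By a theorem of Widom [W] (see [STN]) its logarithm equals
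$$
n^2\log\sigma-\frac14\log(n\gamma)+\frac{\log2}{12}+3\zeta'(-1)+o(1),
$$
where $\zeta$ is the Riemann zeta function.

For $\beta=4$ the correlations are given by Pfaffians [Ga, MM], but to our knowledge no asymptotic formula for $\tau_\rho(n)$ has been proved. From an instanton calculation, Franchini and Kulkarni [FK] predicted for $\rho\ge1/2$ that
$$
\log\tau_\rho(n)\sim-\frac{\pi^2(1-\rho)^2}{4}\,n^2. \tag{3}
$$
Stéphan and Pollmann [SP] expressed the whole distribution of the number of up spins in a block through a $2\times2$ block Toeplitz Pfaffian. They pointed out that its symbol violates the hypotheses of the usual limit theorems. In the case of $\tau_\rho(n)$ the determinant of the symbol even vanishes on an arc.

We determine the asymptotics up to and including the constant term. Put
$$
h(t)=\begin{cases}\dfrac{\sin t}{t},&0\le t\le\pi/4,\\[2mm] \dfrac{16}{\pi^2}\Big(\dfrac\pi2-t\Big)\sin t,&\pi/4\le t<\pi/2,\end{cases}
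$$
and
$$
V_j=\frac2\pi\int_0^{\pi/2}\log h\big(\arcsin(\sigma\cos\phi)\big)\cos(2j\phi)\,d\phi . \tag{4}
$$
The second line in the definition of $h$ matters only if $\rho>1/2$. We will show that, for each fixed $\rho\in(0,1)$ and as $n\to\infty$,
$$
\begin{aligned}
\log\tau_\rho(n)={}&2n^2\log\sigma+n\Big(\log\frac{\pi}{2\sigma}+V_0\Big)-\frac38\log n\\
&+\frac92\zeta'(-1)-\frac14\log(2\gamma^2)-\frac{V_0}{4}+\frac12\sum_{j=1}^\infty jV_j^2+o(1).
\end{aligned}\tag{5}
$$
In zero field this reads
$$
\tau_{1/2}(n)\sim C\,n^{-3/8}A^n\,2^{-n^2},\qquad A\approx2.115,\quad C\approx0.481. \tag{6}
$$
The prediction (3) is therefore incorrect. Its coefficient is only the first term in the expansion of $2\log\sigma$ at $\rho=1$. In zero field the true rate is $\log2$ and not $\pi^2/16$.

We add some remarks on related results. In the continuum, the large gap asymptotics for $\beta=1,2,4$ were conjectured by Dyson [Dy]. The constants were established by Krasovsky [Kr] and Ehrhardt [E1] for $\beta=2$, and by Ehrhardt [E2] for $\beta=1,4$. All $\beta>0$ have recently been treated in [Xu] and [LG]. These results do not cover a lattice gas of fixed density. For $\beta=4$ the coefficient of the logarithm is $-1/8$ in the continuum, while it is $-3/8$ in (5).

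For the critical XXZ chain, Korepin, Lukyanov, Nishiyama and Shiroishi [KLNS] conjectured a Gaussian decay with a power-law prefactor and an unspecified constant. The conjecture is known at the free fermion point and at the anisotropy $1/2$, where there is a product formula [KMST]. Stéphan [St] gave numerical evidence that the power is universal and asked for a field-theoretic derivation. For the isotropic Heisenberg chain the conjectured power is $n^{-1/12}$, and this chain is believed to have the same conformal field theory as the Haldane–Shastry chain. If both statements are correct, then (6) shows that the conformal field theory does not determine the power.

Section 2 contains the notation, the known results that we use, and a description of the method. In Section 3 we derive an exact determinant formula for $\tau_\rho(n)$. From it we obtain (5) in Section 4.

## 2. Notation and remarks on the method

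The density $\rho$ is fixed, and all constants in estimates may depend on it. Put $\kappa=2\pi\rho$. Besides $k\in[0,\kappa]$ we use three further coordinates on this interval, $v\in[0,1]$, $\phi\in[0,\pi/2]$ and $\xi\in[-1,1]$. They are defined by
$$
v=\frac{\sin(k/4)}{\sigma}=\cos\phi,\qquad \xi=\cos2\phi .
$$
A function keeps its name in all four coordinates. We have
$$
\frac{dk}{d\phi}=-4\omega(k),\qquad \omega(k)=\sqrt{1-\frac{\gamma^2}{\cos^2(k/4)}}\le\sigma<1, \tag{7}
$$
and $\omega'(k)<0$ on $(0,\kappa)$.

Let $\mathcal H$ be the space $L^2([0,\kappa],dv)$. Its norm is equivalent to that of $L^2(dk)$. Bounded functions are identified with multiplication operators. The trace norm and the Hilbert–Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

If $L_m$ is the Legendre polynomial of degree $m$, then the functions $e_j=\sqrt{4j+1}\,L_{2j}(v)$, $j\ge0$, form an orthonormal basis of $\mathcal H$. Let $P_n$ be the orthogonal projection onto the span of $e_0,\dots,e_{n-1}$, let $K_n(k,l)=\sum_{j<n}e_j(k)e_j(l)$ be its kernel, and put $Q_n=I-P_n$. Since $\cos(k/2)=1-2\sigma^2v^2$,
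$$
\operatorname{im}P_n=\operatorname{span}\{\cos2j\phi:0\le j<n\}=\operatorname{span}\{\cos(jk/2):0\le j<n\}. \tag{8}
$$
The first description and $|dv|\le|d\phi|$ give, for bounded $f$,
$$
\|Q_nf\|^2\le\frac4\pi\sum_{j\ge n}\Big|\int_0^{\pi/2}f\cos(2j\phi)\,d\phi\Big|^2. \tag{9}
$$

The commutator $[f,P_n]$ has the kernel $(f(k)-f(l))K_n(k,l)$, and $\|[\xi,P_n]\|_2\le\sqrt2$ by the three-term recurrence. So if $f$ is a $C^1$ function of $\xi$, then
$$
\|P_nfQ_n\|_2,\ \|Q_nfP_n\|_2\le\sqrt2\,\max|df/d\xi|. \tag{10}
$$

The classical expansion of the Legendre polynomials [Sz, Sect. 8.21] states that, uniformly on compact subsets of $0<\phi<\pi/2$,
$$
\sqrt{\sin\phi}\;e_j=\frac{2}{\sqrt\pi}\Big(\cos\theta_j+\frac{\cot\phi}{16j+4}\sin\theta_j\Big)+O(j^{-2}),\qquad\theta_j=\Big(2j+\frac12\Big)\phi-\frac\pi4 .
$$
Squaring and summing gives the first estimate below, because the oscillating terms have bounded partial sums. The Christoffel–Darboux formula gives the second. Uniformly for $k,l$ in compact subsets of $(0,\kappa)$,
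$$
\sin\phi\;K_n(k,k)=\frac{2n}{\pi}+O(1),\qquad K_n(k,l)=O\big(|k-l|^{-1}\big). \tag{11}
$$

For an operator $A$ on $\mathcal H$ we write $\Delta_n(A)$ for the determinant of $P_nAP_n$ on $\operatorname{im}P_n$. For a function $W$, the number $\Delta_n(e^W)$ is the quotient of the $n\times n$ Hankel moment determinants of the weights $e^{W(\xi)}(1+\xi)^{-1/2}$ and $(1+\xi)^{-1/2}$ on $[-1,1]$. The following is thus a special case of [DIK, Thm. 1.20].

**Theorem 2.1.** *Let $W$ be a real $C^\infty$ function of $\xi\in[-1,1]$, and put $W_j=\frac2\pi\int_0^{\pi/2}W\cos(2j\phi)\,d\phi$. Then*
$$
\log\Delta_n(e^W)=\Big(n-\frac14\Big)W_0+\frac14W\big|_{\xi=-1}+\frac12\sum_{j\ge1}jW_j^2+o(1).
$$

A bounded sequence of operators $A_n$ is called *stable* if, for large $n$, the sections $P_nA_nP_n$ are invertible with uniformly bounded inverses. We use a standard way of separating factors (compare [BS]).

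**Lemma 2.2.** *If $A_n$ and $B_n$ are stable and $\|P_nA_nQ_nB_nP_n\|_1\to0$, then $A_nB_n$ is stable and $\Delta_n(A_nB_n)\sim\Delta_n(A_n)\Delta_n(B_n)$.*

*Proof.* The hypotheses give $P_nA_nB_nP_n=(P_nA_nP_n)(P_nB_nP_n)(P_n+E_n)$ with $\|E_n\|_1\to0$. $\square$

The proof of (5) rests on the following observations. The number $\tau_\rho(n)$ is the Pfaffian of a skew form on the span of the functions $e^{iky}$ and $ke^{iky}$, where $y$ runs through the $n$ sites. This is not a space of trigonometric polynomials. It becomes one if each double frequency $y$ is split into the two frequencies $y\pm\frac14$. For trigonometric polynomials one can pass to a Hankel determinant and stretch its interval affinely onto $[-1,1]$, which produces the Gaussian factor exactly. This reduction is taken from Widom [W] and Ehrhardt [E1, E2]; see in particular [E2, Prop. 4.3].

The new point is that the splitting is undone by an explicit Volterra operator, which changes the determinant only by a factor tending to $\gamma^{-1/2}$. For $\rho>1/2$ the skew form also couples $k$ with $2\pi-k$. We remove this coupling by a triangular factorization, whose triangular factors do not contribute in the limit.

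## 3. A determinant formula

Put $Y=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$ and $\varepsilon=(-1)^{n-1}$. Let $\mathcal V$ be the space of functions of $k$ with the basis
$$
e^{iky},\quad ike^{iky}\qquad(y\in Y). \tag{12}
$$
On $(0,\kappa]$ define
$$
w(k)=\begin{cases}1/k,&k\le\pi,\\ (2\pi-k)/\pi^2,&k>\pi,\end{cases}\qquad
(Sf)(k)=\begin{cases}0,&k\le\pi,\\ \varepsilon\,\dfrac{k-\pi}{2\pi-k}\,f(2\pi-k),&k>\pi.\end{cases}
$$
Thus $S=0$ if $\rho\le1/2$. For an even $f\in\mathcal V$ and an odd $g\in\mathcal V$ set
$$
B(f,g)=\frac1{2\pi}\int_0^\kappa(f+Sf)(g-Sg)\,w\,dk .
$$

The next proposition is a form of the Pfaffian formulas in [Ga, MM, SP]. We derive it by the method of [TW].

**Proposition 3.1.** *Suppose that even functions $f_0,\dots,f_{n-1}$ and odd functions $g_0,\dots,g_{n-1}$ together form a basis of $\mathcal V$. Let $D$ be the modulus of the determinant of their coordinates in the basis (12). Then the limit (2) exists and*
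$$
\tau_\rho(n)=D^{-1}\Big|\det\big[B(f_j,g_m)\big]_{j,m=0}^{n-1}\Big| .
$$

*Proof.* Translate the $M$ sites so that the block $\{1,\dots,n\}$ becomes $Y$. Let
$$
\mathcal K=\big\{2\pi p/M:\ p=\pm\tfrac12,\pm\tfrac32,\dots,\pm(N-\tfrac12)\big\}\subset(-2\pi,2\pi),
$$
and consider the column vectors $\mathbf a_x=(e^{ikx})_{k\in\mathcal K}$ and $\mathbf b_x=(ike^{ikx})_{k\in\mathcal K}$. The determinant with the columns $\mathbf a_x,\mathbf b_x$, $x\in X$, is a confluent Vandermonde determinant. It equals a nonzero constant times the product in (1) with $\beta=4$. By de Bruijn's formula [dB], for arbitrary numbers $t_x$,
$$
\sum_{|X|=N}\det[\mathbf a_x,\mathbf b_x]_{x\in X}\prod_{x\in X}t_x=\operatorname{Pf}\sum_xt_x\big(\mathbf a_x\mathbf b_x^T-\mathbf b_x\mathbf a_x^T\big).
$$

Let $\Omega$ be the matrix on the right when all $t_x=1$. Let $\Xi$ be the $2N\times2n$ matrix with the columns $\mathbf a_y,\mathbf b_y$, $y\in Y$, and let $\Sigma$ be the direct sum of $n$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Choosing $t_x=1+t$ on $Y$ and $t_x=1$ elsewhere, we get
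$$
\Big(\mathbb E\,(1+t)^{|X\cap Y|}\Big)^2=\frac{\det(\Omega+t\,\Xi\Sigma\Xi^T)}{\det\Omega}=\det\big(I+t\,\Sigma\,\Xi^T\Omega^{-1}\Xi\big).
$$
Comparison of the coefficients of $t^{2n}$ yields
$$
\mathbb P_{M,N}(Y\subset X)^2=\det\big(\Xi^T\Omega^{-1}\Xi\big).
$$

We have $\Omega_{kl}=i(l-k)\sum_xe^{i(k+l)x}$. The sum equals $M$ if $k+l=0$, equals $\varepsilon M$ if $k+l=\pm2\pi$, and vanishes otherwise. In particular $\Omega_{-k,-l}=-\Omega_{kl}$. So the skew form $f^T\Omega^{-1}g$ vanishes when $f$ and $g$ have the same parity, and a change of basis gives
$$
\mathbb P_{M,N}(Y\subset X)=D^{-1}\big|\det[f_j^T\Omega^{-1}g_m]\big| .
$$

Write $\Omega_{k,-l}=-2iM\,\Theta_{kl}$. The matrix $\Theta$ is a direct sum of $1\times1$ blocks $(k)$ and, for the pairs $\{k,k-2\pi\}\subset\mathcal K$, of the blocks
$$
\begin{pmatrix}k&\varepsilon(k-\pi)\\ \varepsilon(k-\pi)&k-2\pi\end{pmatrix},
$$
whose determinant is $-\pi^2$. Let $f$ be even and $g$ odd, and put $k^*=2\pi-k$. Then
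$$
f^T\Omega^{-1}g=\frac iM\sum_{k\in\mathcal K,\ k>0}f(k)\,(\Theta^{-1}g)(k),
$$
where
$$
(\Theta^{-1}g)(k)=\begin{cases}g(k)/k,&k^*\notin\mathcal K,\\ \pi^{-2}\big(k^*g(k)+\varepsilon(\pi-k)g(k^*)\big),&k^*\in\mathcal K.\end{cases}
$$
The summands are bounded because $g(0)=0$. Hence $f^T\Omega^{-1}g$ converges to $i/(2\pi)$ times the corresponding integral over $(0,\kappa)$, in which the second expression is used for $k>2\pi-\kappa$. If $\kappa\le\pi$, the limit is $iB(f,g)$.

Now let $\kappa>\pi$ and $2\pi-\kappa<k<\pi$. Write $f,g$ for the values at $k$ and $f^*,g^*$ for the values at $k^*$. The sum of the integrands at $k$ and $k^*$ is
$$
\frac{k^*fg+kf^*g^*+\varepsilon(\pi-k)(fg^*-f^*g)}{\pi^2}
=\frac{fg}{k}+\frac{k}{\pi^2}\Big(f^*+\varepsilon\frac{\pi-k}{k}f\Big)\Big(g^*-\varepsilon\frac{\pi-k}{k}g\Big),
$$
since $kk^*+(\pi-k)^2=\pi^2$. So the limit is again $iB(f,g)$. $\square$

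Next we construct a suitable basis. Put
$$
\mu(k)=\frac{2(1-\cos(k/4))}{k\sin(k/2)},\qquad(\Lambda f)(k)=\int_0^k\mu(k-l)\sin\frac{n(k-l)}2\,f(l)\,dl .
$$
The function $\mu$ is smooth on $[0,\kappa]$, and $\mu(0)=1/8$. The dependence of $\Lambda$ and $S$ on $n$ is not shown in the notation. By $G$ we denote the Barnes $G$-function.

**Proposition 3.2.** *The functions*
$$
f_j=\sqrt2\,e^\Lambda\cos\frac{(2j+1)k}4,\qquad g_j=\sqrt2\,e^\Lambda\sin\frac{(2j+1)k}4,\qquad0\le j<n,
$$
*satisfy the hypotheses of Proposition 3.1, and $D$ equals*
$$
D_n=2^{-n(2n-1)}\,\frac{G(2n+1)}{G(n+1)^4}.
$$

*Proof.* The convolution kernel of $\Lambda$ is
$$
\mu(k)\sin\frac{nk}2=\frac{2(1-\cos(k/4))}{k}\sum_{y\in Y}e^{iyk}.
$$
It is entire, odd, and bounded on $\mathbb R$. Hence $e^\Lambda$ maps entire functions to entire functions and preserves parity. For large $\operatorname{Re}z$ the Laplace transform of the kernel is $\sum_{y}\log\big(1+\frac1{16}(z-iy)^{-2}\big)$. Thus $e^\Lambda$ multiplies Laplace transforms by $p_1/p_0$, where
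$$
p_0(z)=\prod_{y\in Y}(z-iy)^2,\qquad p_1(z)=\prod_{u\in Y'}(z-iu),
$$
and $Y'=\{y\pm\frac14:y\in Y\}=\{\pm\frac14,\pm\frac34,\dots,\pm\frac{2n-1}4\}$.

The Laplace transforms of the linear combinations of $e^{iuk}$, $u\in Y'$, are the functions $p/p_1$ with $\deg p<2n$. Those of the elements of $\mathcal V$ are the functions $p/p_0$ with $\deg p<2n$. So $e^\Lambda$ maps the first space bijectively onto $\mathcal V$ and leaves the numerator $p$ unchanged.

The numerators of the $e^{iuk}$ are $p_1(z)/(z-iu)$. Evaluating them at the points $iu$ shows that their coefficient matrix has a determinant of modulus
$$
\prod_{u<u'}(u'-u)=2^{-n(2n-1)}G(2n+1).
$$
For the basis (12), the confluent limit of the same formula gives $\prod_{y<y'}(y'-y)^4=G(n+1)^4$. The quotient of these two numbers is $D_n$. Finally, the passage from $e^{\pm iuk}$ to $\sqrt2\cos uk$ and $\sqrt2\sin uk$ is unitary. $\square$

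Put $a_+(k)=\cos(k/4)$ and $a_-(k)=\sin(k/4)$, and define
$$
\Lambda_\pm=a_\pm^{-1}\Lambda a_\pm,\qquad S_\pm=\pm a_\pm^{-1}Sa_\pm,\qquad Z_\pm=(I+S_\pm)e^{\Lambda_\pm}.
$$
These operators are bounded on $\mathcal H$ uniformly in $n$. Indeed, $a_\pm(l)/a_\pm(k)$ is bounded for $0<l<k\le\kappa$, and $Sf$ vanishes for $k<\pi$. Further, let
$$
V(k)=\log\big(4a_-(k)w(k)\big)=\log h(k/4),\qquad\ell_m=\frac{\Gamma(m+1)^2}{\Gamma(m+\frac12)\Gamma(m+\frac32)}.
$$
The numbers (4) are the coefficients of $V$ in the sense of Theorem 2.1.

**Theorem 3.3.** *For all $n\ge1$ and $0<\rho<1$,*
$$
\tau_\rho(n)=\frac{\sigma^{2n^2-n}}{2^nD_n}\Big(\prod_{j=0}^{n-1}\ell_{2j}\Big)\,\big|\Delta_n\big(Z_+^*e^VZ_-\big)\big| .
$$

*Proof.* Write $\cos\frac{(2j+1)k}4=a_+p_j^+$ and $\sin\frac{(2j+1)k}4=a_-p_j^-$. Both $p_j^\pm$ are even polynomials in $v$ with leading term $(-4\sigma^2)^jv^{2j}$. Since $a_+\,dk=4\sigma\,dv$, the basis of Proposition 3.2 satisfies
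$$
B(f_j,g_m)=\frac\sigma\pi\int_0^1(Z_+p_j^+)(Z_-p_m^-)\,e^V\,dv .
$$
The leading coefficient of $e_j$ is $\sqrt{4j+1}\binom{4j}{2j}4^{-j}$. Hence $p_j^\pm$ equals $c_je_j$ plus a combination of $e_0,\dots,e_{j-1}$, where
$$
c_j^2=\frac{2^{8j}\sigma^{4j}}{(4j+1)\binom{4j}{2j}^2}=\frac\pi2\,\ell_{2j}\,\sigma^{4j}.
$$
Therefore $\det[B(f_j,g_m)]=(\sigma/\pi)^n\big(\prod_{j<n}c_j^2\big)\Delta_n(Z_+^*e^VZ_-)$. Now apply Proposition 3.1. $\square$

## 4. Proof of the asymptotic formula

We treat the factors $e^{\Lambda_\pm}$, $I+S_\pm$ and $e^V$ in turn. The operators $\Lambda_\pm$ will be compared with
$$
(\Lambda_0f)(k)=\int_0^k\sin\frac{n(k-l)}2\,f(l)\,dl .
$$
A direct integration gives
$$
\Lambda_0\cos\frac{jk}2=\frac{2n}{n^2-j^2}\Big(\cos\frac{jk}2-\cos\frac{nk}2\Big),\qquad0\le j<n. \tag{13}
$$

**Proposition 4.1.** *The norms $\|\Lambda_\pm\|_2$ are bounded, and as $n\to\infty$,*
$$
\|Q_n\Lambda_\pm\|_2\to0,\qquad\|Q_n\Lambda_\pm P_n\|_1\to0,\qquad\operatorname{tr}P_n\Lambda_\pm P_n-\tfrac18\operatorname{tr}P_n\Lambda_0P_n\to0 .
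$$

*Proof.* Let $U_n$ be multiplication by $e^{ink/2}$. We first show that
$$
Q_nU_n\to0\quad\text{and}\quad Q_nU_n^*\to0\qquad\text{strongly}. \tag{14}
$$
It suffices to apply these operators to a smooth $f$ with compact support in $0<\phi<\pi/2$. Let $j\ge n$. By (7), the phases $2j\phi\pm nk/2$ have first $\phi$-derivative at least $2(1-\sigma)j$ and second derivative $O(j)$. One integration by parts gives $\int fe^{\pm ink/2}\cos(2j\phi)\,d\phi=O(1/j)$. Now (14) follows from (9).

Let $(Jf)(k)=\int_0^kf(l)\,dl$, and let
$$
(T_\pm f)(k)=\int_0^k\mu(k-l)\frac{a_\pm(l)}{a_\pm(k)}\,f(l)\,dl .
$$
These are Hilbert–Schmidt operators that do not depend on $n$, and
$$
2i\Lambda_\pm=U_nT_\pm U_n^*-U_n^*T_\pm U_n,\qquad2i\Lambda_0=U_nJU_n^*-U_n^*JU_n .
$$
Hence $\|\Lambda_\pm\|_2$ is bounded, and (14) implies $\|Q_n\Lambda_\pm\|_2\to0$ and $\|Q_n\Lambda_0\|_2\to0$.

We claim that $R_\pm=T_\pm-\frac18J$ is of trace class. Its kernel $r(k,l)$ satisfies $r(k,k)=0$ and $|\partial_lr(k,l)|\le C/k$. Integration by parts gives
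$$
(R_\pm f)(k)=-\int_0^k\partial_lr(k,l)\,l^{1/2}\cdot l^{-1/2}(Jf)(l)\,dl .
$$
Thus $R_\pm$ is the product of the Volterra operators with the kernels $-\partial_lr(k,l)\,l^{1/2}$ and $k^{-1/2}$. Both kernels are square integrable on $0<l<k<\kappa$, which proves the claim.

Now
$$
2i\big(\Lambda_\pm-\tfrac18\Lambda_0\big)=U_nR_\pm U_n^*-U_n^*R_\pm U_n .
$$
By (14), the product of $Q_n$ with the right-hand side tends to zero in the trace norm. By (8) and (13), $Q_n\Lambda_0P_n$ has rank one. So its trace norm equals its Hilbert–Schmidt norm and also tends to zero. This proves $\|Q_n\Lambda_\pm P_n\|_1\to0$.

Finally, (14) shows that $\operatorname{tr}(P_nU_nR_\pm U_n^*)$ and $\operatorname{tr}(P_nU_n^*R_\pm U_n)$ both tend to $\operatorname{tr}R_\pm$. This gives the last assertion. $\square$

The remaining trace can be computed from the zeros of a Legendre polynomial.

**Proposition 4.2.** *We have $\operatorname{tr}P_n\Lambda_0P_n\to-2\log\gamma$ as $n\to\infty$.*

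*Proof.* Let $\sum_{j=0}^nq_j\cos(jk/2)$ be the multiple of $e_n$ with $q_n=1$. Then $P_n\cos(nk/2)=-\sum_{j<n}q_j\cos(jk/2)$. Put
$$
F(r)=\sum_{j=0}^nq_j\big(r^{n-j}+r^{n+j}\big).
$$
From (13) and $\frac{2n}{n^2-j^2}=\frac1{n-j}+\frac1{n+j}$ we obtain
$$
\operatorname{tr}P_n\Lambda_0P_n=\sum_{j=0}^{n-1}\frac{2n(1+q_j)}{n^2-j^2}=\frac1n+\sum_{j=1}^{2n-1}\frac1j+\int_0^1\big(F(r)-1-r^{2n}\big)\frac{dr}r . \tag{15}
$$

The function $r^{-n}F(r)$ is a constant multiple of $e_n$, evaluated at $\cos(k/2)=(r+r^{-1})/2$. Also $F(0)=1$. So if $v_1,\dots,v_n$ are the positive zeros of $L_{2n}$, then
$$
F(r)=\prod_{j=1}^n\big((1-r)^2+4\sigma^2v_j^2\,r\big).
$$
The two highest coefficients of $L_{2n}$ give $\sum v_j^2=n(2n-1)/(4n-1)=n/2+O(1)$. Therefore
$$
F(r)=e^{-2n\gamma^2r}\big(1+O(r+nr^2)\big),\qquad0\le r\le n^{-2/3}.
$$

For the other values of $r$ we use the bound $|L_{2n}(it)|\le(t+\sqrt{1+t^2})^{2n}$, $t\ge0$, which is immediate from Laplace's integral. The leading coefficient of $L_{2n}$ is at least $4^n/(4n+1)$. Taking $t=(1-r)/(2\sigma\sqrt r)$, we find for $0<r\le1$ that
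$$
0\le F(r)\le(4n+1)\bigg(\frac{1-r+\sqrt{(1+r)^2-4\gamma^2r}}2\bigg)^{2n}\le(4n+1)\,e^{-n\gamma^2r}.
$$
In the last step we used that the square root is at most $1+r-\gamma^2r$.

The two estimates show that $\int_0^1(F(r)-e^{-2n\gamma^2r})\,dr/r\to0$. With Euler's constant $\gamma_E$ we have
$$
\int_0^1\big(e^{-2n\gamma^2r}-1\big)\frac{dr}r=-\log(2n\gamma^2)-\gamma_E+o(1),\qquad\sum_{j=1}^{2n-1}\frac1j=\log(2n)+\gamma_E+o(1).
$$
Insert this into (15). $\square$

**Proposition 4.3.** *The sequences $e^{\Lambda_\pm}$ are stable, $\|Q_ne^{\Lambda_\pm}P_n\|_1\to0$, and $\Delta_n(e^{\Lambda_\pm})\to\gamma^{-1/4}$.*

*Proof.* We have
$$
Q_ne^{t\Lambda_\pm}P_n=t\,Q_n\Lambda_\pm P_n+Q_n\Lambda_\pm\sum_{m\ge2}\frac{t^m}{m!}\Lambda_\pm^{m-1}P_n .
$$
The sum is bounded in the Hilbert–Schmidt norm. By Proposition 4.1 the whole expression tends to zero in the trace norm, uniformly for $|t|\le1$. Consequently
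$$
(P_ne^{-t\Lambda_\pm}P_n)(P_ne^{t\Lambda_\pm}P_n)=P_n+o(1)
$$
in norm, which gives stability uniformly in $t$. Furthermore,
$$
\frac d{dt}\log\Delta_n(e^{t\Lambda_\pm})=\operatorname{tr}P_n\Lambda_\pm P_n+\operatorname{tr}\Big[(P_ne^{t\Lambda_\pm}P_n)^{-1}P_ne^{t\Lambda_\pm}Q_n\Lambda_\pm P_n\Big].
$$
The second term tends to zero uniformly. The first tends to $-\frac14\log\gamma$ by Propositions 4.1 and 4.2. Integrate over $0\le t\le1$. $\square$

The next result is needed only for $\rho>1/2$. It holds because $\omega$ is decreasing, so that the substitution $k\mapsto2\pi-k$ in $S$ lowers frequencies in the variable $\phi$.

**Proposition 4.4.** *The sequences $I+S_\pm$ are stable, $\|Q_nS_\pm P_n\|_2\to0$, and $\Delta_n(I+S_\pm)\to1$.*

*Proof.* Assume $\kappa>\pi$ and fix one of the two signs. For $k>\pi$ we have $(S_\pm f)(k)=s(k)f(2\pi-k)$. Here $s$ is smooth on $[\pi,\kappa]$, vanishes at $\pi$, and depends on $n$ only through the factor $\varepsilon$.

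Choose a smooth function $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\delta=n^{-2/5}$. Write $S_\pm=S'+S''$, where $S'$ is obtained by replacing $s$ with $b(k)=s(k)\chi((k-\pi)/\delta)$. Both $S'$ and $S''$ use only the values of $f$ on $k<\pi$ and produce functions supported in $k\ge\pi$. Hence
$$
S'S'=S''S'=0. \tag{16}
$$

The function $s-b$ is supported in $[\pi,\pi+2\delta]$ and is $O(k-\pi)$. By (11),
$$
\begin{aligned}
\|S''P_n\|_2^2&=\int(s-b)^2\,K_n(2\pi-k,2\pi-k)\,dv=O(n\delta^3),\\
\operatorname{tr}P_nS''P_n&=\int(s-b)\,K_n(k,2\pi-k)\,dv=O(\delta).
\end{aligned}\tag{17}
$$
Both quantities tend to zero.

Next we show that
$$
\|Q_nS'P_n\|_1=O(n^{-r})\qquad\text{for every }r>0. \tag{18}
$$
Since the rank is at most $n$, it suffices to prove this for the operator norm. Let $p=\sum_{m<n}p_m\cos2m\phi$ have norm one in $\mathcal H$. From $|e_j|\le\sqrt{4j+1}$ we get $\max|p|\le2n$, and so $|p_m|\le4n$.

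Let $\phi_0$ be the angle that corresponds to $k=\pi$. We regard $k=4\arcsin(\sigma\cos\phi)$ as a smooth even function on $[-\phi_0,\phi_0]$. Then $b$ is a smooth even function of $\phi$ with compact support in $(-\phi_0,\phi_0)$, and its derivative of order $q$ is $O(\delta^{-q})$.

Let $\psi(\phi)$ be the angle that corresponds to $2\pi-k$. This point stays in a compact subset of $(0,\kappa)$, so $\psi$ is smooth and even. By (7) and $\omega'<0$ there is a $c>0$ with
$$
|\psi'(\phi)|=\frac{\omega(k)}{\omega(2\pi-k)}\le1-c\,(k-\pi),\qquad\pi\le k\le\kappa .
$$
For $j\ge n$ we have
$$
\int_0^{\pi/2}(S'p)\cos(2j\phi)\,d\phi=\frac14\sum_{m<n}p_m\sum_{\pm}\int_{-\phi_0}^{\phi_0}b\,e^{2ij\Psi}\,d\phi,\qquad\Psi=\phi\pm\frac mj\psi .
$$
On the support of $b$ we have $\Psi'\ge c\delta$, and the derivatives of $\Psi$ are bounded uniformly in $m$ and $j$. So the derivative of order $q$ of $1/\Psi'$ is $O(\delta^{-q-1})$ there. After $q$ integrations by parts each integral is $O((j\delta^2)^{-q})=O(j^{-q/5})$. As $q$ is arbitrary, (9) yields (18).

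From (17) and (18) we get $\|Q_nS_\pm P_n\|_2\to0$. Put $A'=P_nS'P_n$ and $A''=P_nS''P_n$. By (16),
$$
A'A'=-P_nS'Q_nS'P_n,\qquad A''A'=-P_nS''Q_nS'P_n .
$$
By (18) both products decay faster than any power of $n$ in the trace norm. The eigenvalues of $A'$ therefore decay faster than any power of $n$, so $\det(P_n-A')\to1$. Finally,
$$
P_n(I+S_\pm)P_n\,(P_n-A')=P_n+E_n,\qquad E_n=A''-A'A'-A''A' .
$$
By (17), $\|E_n\|_2\to0$ and $\operatorname{tr}E_n\to0$. This proves stability, and
$$
\log\det(P_n+E_n)=\operatorname{tr}E_n+O(\|E_n\|_2^2)\to0 .
$$
Hence $\Delta_n(I+S_\pm)\to1$. $\square$

**Proposition 4.5.** *As $n\to\infty$,*
$$
\log\Delta_n(e^V)=\Big(n-\frac14\Big)V_0+\frac12\sum_{j\ge1}jV_j^2+o(1).
$$

*Proof.* The function $V$ vanishes at $\xi=-1$, that is, at $k=0$. Since $\sin t/t$ is even, $V$ is a $C^\infty$ function of $\xi$ if $\rho\le1/2$. In that case Theorem 2.1 applies.

If $\rho>1/2$, then $V$ is $C^\infty$ except at the interior point $k=\pi$. It is $C^1$ there, because both expressions for $w$ have the value $1/\pi$ and the derivative $-1/\pi^2$. For $0<\eta<1$ write $V=\widetilde V+W$, where $\widetilde V$ is $C^\infty$, $\|W\|_{C^1}\le\eta$, and $W$ is supported in a fixed compact subset of $(0,\kappa)$. With $H_t=e^{\widetilde V+tW}$ we have
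$$
\frac d{dt}\log\Delta_n(H_t)=\operatorname{tr}P_nWP_n+\operatorname{tr}\Big[(P_nH_tP_n)^{-1}(P_nH_tQ_n)(Q_nWP_n)\Big].
$$
The first term is $nW_0+O(\eta)$ by (11). The second is $O(\eta)$ by (10), since $H_t$ is bounded below by a positive constant. Thus
$$
\log\Delta_n(e^V)-nV_0=\log\Delta_n(e^{\widetilde V})-n\widetilde V_0+O(\eta),
$$
uniformly in $n$. The constant term in Theorem 2.1 is continuous in the $C^1$ norm. Let $n\to\infty$ and then $\eta\to0$. $\square$

We can now prove the main result.

**Theorem 4.6.** *For every $0<\rho<1$, with the numbers $V_j$ from (4), and as $n\to\infty$,*
$$
\begin{aligned}
\log\tau_\rho(n)={}&2n^2\log\sigma+n\Big(\log\frac{\pi}{2\sigma}+V_0\Big)-\frac38\log n\\
&+\frac92\zeta'(-1)-\frac14\log(2\gamma^2)-\frac{V_0}{4}+\frac12\sum_{j=1}^\infty jV_j^2+o(1).
\end{aligned}
$$

*Proof.* The operator $e^V$ is stable because it is positive and bounded below. We attach the other four factors of $Z_+^*e^VZ_-$ by means of Lemma 2.2.

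By (10) and Proposition 4.4,
$$
\|P_ne^VQ_nS_-P_n\|_1\le\|P_ne^VQ_n\|_2\,\|Q_nS_-P_n\|_2\to0 .
$$
So the lemma applies to $e^V$ and $I+S_-$. The same two estimates show that $\|Q_ne^V(I+S_-)P_n\|_2$ is bounded, while $\|P_nS_+^*Q_n\|_2\to0$. So it applies to $(I+S_+)^*$ and $e^V(I+S_-)$. The trace norm estimate in Proposition 4.3 then allows us to attach $e^{\Lambda_-}$ on the right and $(e^{\Lambda_+})^*$ on the left. The outcome is
$$
\Delta_n\big(Z_+^*e^VZ_-\big)\sim\gamma^{-1/2}\,\Delta_n(e^V). \tag{19}
$$

It remains to evaluate the explicit factors in Theorem 3.3. We use the following facts from [Ba]:
$$
\log G(z+1)=\frac{z^2}2\log z-\frac{3z^2}4+\frac z2\log2\pi-\frac{\log z}{12}+\zeta'(-1)+o(1),\qquad z\to+\infty,
$$
and $G(\frac12)G(\frac32)=2^{1/12}e^{3\zeta'(-1)}$. They give
$$
\log D_n=-n\log\pi+\frac{\log n}4-\frac{\log2}{12}-3\zeta'(-1)+o(1) \tag{20}
$$
and
$$
\prod_{m=0}^{2n-1}\ell_m=\frac{G(2n+1)^2\,G(\frac12)G(\frac32)}{G(2n+\frac12)\,G(2n+\frac32)}\sim2^{1/12}e^{3\zeta'(-1)}(2n)^{-1/4}.
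$$
Moreover,
$$
\prod_{j=0}^{n-1}\frac{\ell_{2j}}{\ell_{2j+1}}=\prod_{j=0}^{n-1}\Big(1-\frac1{4(2j+1)^2}\Big)\to\cos\frac\pi4 .
$$
Multiplying the last two relations and taking the square root, we get
$$
\prod_{j=0}^{n-1}\ell_{2j}\sim2^{-1/3}e^{\frac32\zeta'(-1)}n^{-1/8}. \tag{21}
$$
The theorem follows on inserting (19), (20), (21) and Proposition 4.5 into Theorem 3.3. $\square$

The constants can be checked against the two-point function $(-1)^x\operatorname{Si}(\pi x)/(4\pi x)$ of Gebhard and Vollhardt [GV]. Together with spin-flip symmetry it gives $\tau_{1/2}(n)\approx0.5,\ 0.1026,\ 0.00584$ for $n=1,2,3$. The right-hand side of (6) gives approximately $0.509,\ 0.1037,\ 0.00588$.
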